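# Bose–Einstein condensation of dipolar gases in a trap with no critical particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a fixed confining trap can hold a metastable, purely dipolar Bose–Einstein condensate at every number of particles. The trap is a one-dimensional lattice inside a weak logarithmic well whose anisotropy exceeds an explicit value. The peak density stays bounded while the chemical potential diverges. Among traps of bounded curvature, such stabilization is possible if and only if the scattering length exceeds minus twice the dipolar length. For dominant dipolar forces it is impossible if the trap grows faster than logarithmically. The results are proved for the three-dimensional Gross–Pitaevskii equation.

---

A trap protects an attractive Bose gas against collapse only up to a critical number of particles $N_c$. Dipolar forces attract in some directions and repel in others, so one may hope to remove this limit by shaping the trap. The question arises when the scattering length $a$ is below the dipolar length $a_{dd}=Md^2/3\hbar^2$, where $M$ is the mass and $d$ the dipole moment. For $a\ge a_{dd}$ a ground state exists at every particle number $N$. For $a<a_{dd}$ the energy is unbounded below, and a condensate is at best metastable [1].

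Santos, Shlyapnikov, Zoller and Lewenstein [2] computed the stability diagram of a purely dipolar gas in a harmonic trap. They concluded that $N_c=\infty$ if $l=(\omega_\rho/\omega_z)^{1/2}$ is below $l_*\approx0.4$. The roton instability [3] changed this picture, and Ronen, Bortolotti and Bohn [4] found numerically a finite $N_c$ in flatter traps as well. Geometric stabilization has been observed in pancake traps [5] and optical lattices [6]. It has been computed for stacks of layers [7] and anharmonic traps [8], again with instabilities at sufficiently strong interaction. Local energy minima have been constructed rigorously for weak harmonic traps, or equivalently for small $N$ [9]. To our knowledge, no confining trap with $N_c=\infty$ has been established for any $a<a_{dd}$.

In this Letter we construct such a trap for every $a>-2a_{dd}$, including $a=0$. We also prove that neither this range of $a$ nor the logarithmic growth of the trap can be improved. The value $-2a_{dd}$ is known as the Gaussian estimate for an infinitely flat cloud [5]. Here it is the exact threshold for the whole class of confining traps of bounded curvature.

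We take the dipoles along $z$ and set $\hbar=2M=1$. A *trap* is a smooth potential $V\ge0$ with $V\to\infty$ at infinity and $\nabla^2V$ bounded above. A *condensate* is a positive, finite-energy solution of the Gross–Pitaevskii equation (GPE)

$$H\psi\equiv(-\nabla^2+V+Wn)\psi=\mu\psi,\qquad n=\psi^2,\qquad \int n=N. \tag{1}$$

The contact and dipolar interactions form the Fourier multiplier

$$W=A-BS,\qquad S=k_\perp^2/k^2,\qquad B=4\pi d^2,\qquad \frac AB=\frac{a+2a_{dd}}{3a_{dd}}. \tag{2}$$

We assume $a<a_{dd}$, that is, $A<B$. By elliptic regularity $\psi$ is bounded and $C^1$. Being positive, it is the ground state of $H$, so $H\ge\mu$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. The second variation of the energy under a real perturbation $h\psi$ is

$$E_2[h]=\int n|\nabla h|^2+2\langle nh,Wnh\rangle , \tag{3}$$

where the first term equals $\langle h\psi,(H-\mu)h\psi\rangle$. We call a condensate *stable* if $E_2[h]\ge0$ whenever $\int nh=0$. This is necessary for a local energy minimum at fixed $N$.

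Our trap is

$$V=V_0(z)+\epsilon U,\qquad U=\frac12\ln\Big(1+\frac{r^2}{R^2}\Big)+\frac{\alpha z^2}{R^2+r^2}, \tag{4}$$

where $V_0\ge0$ is a smooth lattice of period 1. Let $\phi(z)>0$ be its lowest Bloch function, with energy $e_0$ and $\int_0^1\phi^2dz=1$. Put $G=A\int_0^1\phi^4dz$ and $\kappa=B/G$. We prove two results.

**(I)** *Suppose that $G>B$ and $\alpha>\alpha_*$, where*

$$\frac1{\alpha_*}=\frac3\kappa\left(1-\frac{\sqrt{\kappa(1-\kappa)}}{\arcsin\sqrt\kappa}\right)-2 . \tag{5}$$

*There are constants $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$ and $R\ge1/\epsilon$, the trap (4) has a continuous branch of condensates covering all $0<N<\infty$. Each is a strict local minimum of the energy at fixed $N$, up to a constant phase. Along the branch $n\le C\epsilon$ everywhere, and $\mu\to\infty$ as $N\to\infty$.*

**(II)** *In any trap, the particle numbers of stable condensates are bounded if $V/\ln r\to\infty$, or if $a\le-2a_{dd}$.*

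The condition $G>B$ can be met whenever $A>0$. Indeed, for $V_0=s\sin^2\pi z$ one has $e_0=O(\sqrt s)$, so $\phi^2$ concentrates at the lattice minima and $\int_0^1\phi^4\to\infty$ as $s\to\infty$. Together with Ref. [1], this shows that *a trap with $N_c=\infty$ exists if and only if $a>-2a_{dd}$*. For a purely dipolar gas the condition reads $\int_0^1\phi^4>3/2$. For example, $\int_0^1\phi^4=3$ gives $\alpha_*=\pi/(4\pi-12)\approx5.5$.

The mechanism has two parts. At low density the lattice replaces $W$ by the repulsive interaction $G-BS$, through the familiar renormalization of the coupling [10]. The anisotropy then keeps the density low. It directs added particles toward the equatorial region, from where their $1/r^3$ repulsion raises the potential at the centre by an amount proportional to $\ln N$. This offsets the growth of $\mu$. The main task is to prove a pointwise density bound that is uniform in $N$.

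We use three standard estimates. Below, the *oscillation* of a function on a cube is its root-mean-square (rms) deviation from its mean.

(a) The oscillation of $Sn$ on any cube is at most $C\sup|n|$ [11].

(b) Consider a uniformly elliptic divergence-form operator with bounded measurable coefficients on the unit cube, plus a potential bounded in $L^2$. A nonnegative subsolution is bounded on the concentric half cube by $C$ times its $L^2$ norm [12].

(c) Without the potential, solutions obey $|f({\bf r})-f({\bf r}')|\le C|{\bf r}-{\bf r}'|^\gamma\|f\|$ on the half cube. Here $C$ and $\gamma>0$ depend only on the ellipticity (De Giorgi–Nash [12]).

We begin the proof of (I) by writing $\psi=\phi u$. Equation (1) becomes

$$-\nabla\cdot(\phi^2\nabla u)+\phi^2vu=0,\qquad v=An-F, \tag{6}$$

where $F=\mu-e_0-\epsilon U+BSn$ satisfies

$$\nabla^2(F+\epsilon U)=B\nabla_\perp^2n . \tag{7}$$

Call a condensate *$\delta$-dilute* if $u^2\le\delta$ and $\epsilon\le\delta$, with $\delta$ small. In the proof of (I), constants $C$ depend only on $A,B,V_0,\alpha$.

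Let $Q_L$ be the cube of side $L$ centred at an arbitrary point ${\bf r}_0$, and let $\bar n_L$ be the mean of $n$ on it. Since $|\nabla U|\le C/(R+r)$, Poincaré's inequality bounds the oscillation of $U$ on $Q_L$ by $CL/(L+R+r_0)$. By (a), the oscillations of $F$ and $v$ are then at most $C\delta$ on every cube.

The first step is to show that dilute condensates are local minima. Let $\xi=\lceil\delta^{-1/2}\rceil$, which plays the role of the healing length. Testing $H\ge\mu$ with $\phi$ times a bump function on $Q_\xi$ shows that the mean of $v$ there is at least $-C\delta$. The negative part $v_-$ therefore has rms at most $C\delta$ on each such cube. After rescaling by $\xi$, estimate (b) gives

$$u^2({\bf r}_0)\le C\bar n_\xi . \tag{8}$$

Sobolev's inequality on each cube gives, for any $m\in H^1$,

$$\int\phi^2v_-m^2\le\tfrac14\int\phi^2|\nabla m|^2+C\delta\|m\|^2 . \tag{9}$$

Now let $m=u^2h$ with $h$ of compact support. Testing Eq. (6) with $u^3h^2$ yields the identity

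$$\int\phi^2|\nabla m|^2=\int\phi^2\left(u^4|\nabla h|^2-2u^2h^2|\nabla u|^2-2vm^2\right).$$

With Eq. (9) it follows that

$$\|\nabla(u^2h)\|^2\le C\delta\Big(\int n|\nabla h|^2+\|u^2h\|^2\Big). \tag{10}$$

To average over the lattice, write $\phi^2=1+p'(z)$ with $p$ periodic and of zero mean. Then

$$(\phi^2-1)m=\partial_z(pm)-p\,\partial_zm . \tag{11}$$

Since $\|S^{1/2}\partial_zf\|\le\|\nabla_\perp f\|$, we get $\|S^{1/2}(\phi^2-1)m\|\le C\|\nabla m\|$. An integration by parts in $z$ also gives $|A\int\phi^4m^2-G\|m\|^2|\le C\|m\|\|\nabla m\|$. Hence

$$\langle\phi^2m,W\phi^2m\rangle\ge\langle m,(G-BS)m\rangle-C\|m\|\|\nabla m\| . \tag{12}$$

As $G-BS\ge G-B>0$, Eqs. (10) and (12) imply, for small $\delta$,

$$E_2[h]\ge\tfrac12\langle h\psi,(H-\mu)h\psi\rangle . \tag{13}$$

This extends by density to all finite-energy perturbations. The second variation in imaginary directions is $H-\mu$ itself. Because $H$ has discrete spectrum and a simple ground state, the second variation is coercive orthogonally to $\psi$ and $i\psi$. Every dilute condensate is therefore a strict local minimum up to phase.

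The second step compares a dilute condensate with its translates, by a localized form of the Brezis–Oswald identity [13]. Let ${\bf y}\in\mathbb R^2\times\mathbb Z$ be a lattice translation, and put $D_{\bf y}f=f(\cdot+{\bf y})-f$. Use the indices 1 and 2 for the translated and the original state, and let $s=\ln(u_1/u_2)$. Equation (6) gives

$$\nabla\cdot(\phi^2u_1u_2\nabla s)=\phi^2u_1u_2D_{\bf y}v .$$

We multiply by $2\eta^2\sinh s$, where $\eta\ge0$ is a smooth cutoff of compact support, and obtain

$$\int(n_1+n_2)\left(\eta^2|\nabla s|^2+2\eta\tanh s\,\nabla\eta\cdot\nabla s\right)+\int\eta^2D_{\bf y}n\,D_{\bf y}v=0 .$$

Set

$$h=\eta\tanh s,\qquad m=\eta(u_1^2-u_2^2),\qquad I=\int(n_1+n_2)|\nabla h|^2,$$

$$J=\eta D_{\bf y}F-BS(\eta D_{\bf y}n).$$

The first integral is at least $I/4-\frac52\int|\nabla\eta|^2|D_{\bf y}n|$. The second equals $\langle\phi^2m,W\phi^2m-J\rangle$. Moreover $m=u_1^2h+u_2^2h$, and the two terms have the same sign. Applying Eq. (10) to each gives $\|\nabla m\|^2\le C\delta(I+\|m\|^2)$. Equation (12) now yields

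$$\tfrac18I+\langle m,(G-BS)m\rangle\le\langle\phi^2m,J\rangle+Ce_\eta\|m\|+C\sqrt\delta\,\|m\|^2, \tag{14}$$

where $e_\eta=\||\nabla\eta|^2/\eta\|$ is finite. In particular,

$$\|m\|+\delta^{-1/2}\|\nabla m\|\le C(\|J\|+e_\eta). \tag{15}$$

The third step identifies the behaviour on large scales. Take a sequence of dilute condensates with $\delta\to0$, lengths $L\to\infty$ and amplitudes $\lambda$ with $\lambda L^2\to\infty$. Measure positions in units of $L$, from any chosen centres. Suppose that on a fixed open cube

$$\frac{n-P_1}\lambda\rightharpoonup\nu,\qquad \frac{F-P_2}\lambda\rightharpoonup f,\qquad \frac{\epsilon(U-{\rm const})}\lambda\to{\cal U}\in H^1. \tag{16}$$

The first two limits are weak and the third is strong in $L^2$. The functions $P_{1,2}(z)$ have the period of the lattice and may vary along the sequence. We claim that $\nu,f\in H^1_{\rm loc}$ and

$$\nabla^2(f+{\cal U})=B\nabla_\perp^2\nu,\qquad G\nabla\nu=\vartheta\nabla f,\qquad 0\le\vartheta({\bf r})\le1 . \tag{17}$$

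We also claim that, if rescaled lattice translations ${\bf y}'$ tend to ${\bf y}$, then

$$\limsup\lambda^{-1}\big(\|\eta D_{{\bf y}'}n\|+\|\eta D_{{\bf y}'}F\|\big)\le C\|\eta D_{\bf y}f\| . \tag{18}$$

Here the norms are taken in rescaled variables, $\eta$ and its shift by ${\bf y}$ are supported in the cube, and $C$ does not depend on $\eta$.

The first equation in (17) follows by testing Eq. (7) with smooth functions averaged over one lattice period, for which $P_{1,2}$ drop out. For the other claims we use an elementary estimate. If $\nabla^2f_1=\nabla_\perp^2f_2$ and a cutoff $\chi$ equals 1 near the support of $\eta$, then

$$\|\eta f_1-S(\eta f_2)\|\le C_\eta\big(\|\chi f_1\|_{H^{-1}}+\|\chi f_2\|_{H^{-1}}\big). \tag{19}$$

Indeed, the Laplacian of the function on the left is $[\nabla^2,\eta]f_1-[\nabla_\perp^2,\eta]f_2$. The commutators are of first order, and $\|\cdot\|=\|(1-\nabla^2)\,\cdot\|_{H^{-2}}$.

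Apply Eq. (19) to $D_{{\bf y}'}(F+\epsilon U)/\lambda$ and $BD_{{\bf y}'}n/\lambda$, minus their weak limits. Weak convergence in $L^2$ is locally strong in $H^{-1}$, so $J/\lambda$ converges strongly to

$$J_\infty=\eta D_{\bf y}f-BS(\eta D_{\bf y}\nu).$$

The error $e_\eta/\lambda$ is $O(1/\lambda L^2)$ in the rescaled norm. By Eqs. (11) and (15), $m/\lambda$ and $\phi^2m/\lambda$ have the same weak limit $m_\infty=\eta D_{\bf y}\nu$. A positive quadratic form is weakly lower semicontinuous, so Eq. (14) gives

$$\langle m_\infty,(G-BS)m_\infty\rangle\le\langle m_\infty,J_\infty\rangle . \tag{20}$$

The terms containing $S$ cancel. Since $\eta$ is arbitrary, $G(D_{\bf y}\nu)^2\le D_{\bf y}\nu\,D_{\bf y}f$ almost everywhere. Thus $\|J_\infty\|\le2\|\eta D_{\bf y}f\|$, and Eq. (15) proves Eq. (18).

Equation (19) also gives $\|J_\infty\|=O(y)$. By Eq. (20), $\|\eta D_{\bf y}\nu\|$ is $O(y)$, and hence so is $\|\eta D_{\bf y}f\|$. Therefore $\nu,f\in H^1_{\rm loc}$. Letting $y\to0$, we find

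$$({\bf e}\cdot\nabla\nu)\;{\bf e}\cdot(\nabla f-G\nabla\nu)\ge0$$

for all vectors ${\bf e}$, almost everywhere. Two nonzero linear forms with a nonnegative product are positive multiples of each other. This proves Eq. (17).

The fourth step transfers regularity from the limit back to the GPE, by the compactness method of Avellaneda and Lin [14]. For integer $L$, let $\Omega(L)$ be the sum of the rms distances on $Q_L$ of $n$ and of $F$ from the space of lattice-periodic functions of $z$. Note that $\Omega\le C\delta$. We claim that there is an integer $b\ge2$ such that, for small $\delta$,

$$\Omega(L)\le\tfrac12\Omega(bL)+C\Big(\frac1{L^2}+\frac{\epsilon L}{L+R+r_0}\Big). \tag{21}$$

Fix a large $b$, and suppose that Eq. (21) fails along a sequence with $\delta\to0$ and $C\to\infty$. Put $\lambda=\Omega(bL)\ge b^{-3/2}\Omega(L)$ and rescale by $bL$. Then $\lambda L^2\to\infty$ and $L\to\infty$. A subsequence satisfies Eq. (16) on the unit cube, with ${\cal U}=0$ and $\|f\|\le1$. By Eq. (17),

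$$\partial_z^2f+\nabla_\perp\cdot[(1-\kappa\vartheta)\nabla_\perp f]=0 .$$

This equation is uniformly elliptic because $\kappa<1$. Estimate (c) gives $|D_{\bf y}f|\le Cy^\gamma$ near the centre.

The best periodic approximation on $Q_L$ is the average over the lattice translates that remain in $Q_L$. Hence $\Omega(L)$ is at most $C$ times the largest rms on $Q_L$ of the lattice differences of $n$ and $F$ over distances up to $2L$. We apply Eq. (18) with $0\le\eta\le1$ equal to 1 on the small cube and supported in its double. This gives $\limsup\Omega(L)/\lambda\le Cb^{-\gamma}$, with $C$ independent of $b$. For large $b$ the bound is below $1/2$, a contradiction.

Now put $\delta=K\epsilon$ with $K\ge1$. Let $L_1$ and $L_2$ be the smallest powers of $b$ that are not less than $\epsilon^{-1/2}$ and $R+r_0$, respectively. Since $\Omega$ is bounded, iterating Eq. (21) down from infinity gives $\Omega(L)\le C\epsilon$ for $L\ge L_1$. Summing Eq. (21) over the powers of $b$ from $L_1$ to $L_2$ then gives $\sum\Omega(L)\le C\epsilon$.

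A periodic function has the same mean on all cubes of integer side. Therefore $|\bar n_L-\bar n_{bL}|\le C\Omega(bL)$ and $|\bar n_\xi-\bar n_{L_1}|\le2(L_1/\xi)^{3/2}\Omega(L_1)$. With Eq. (8) we arrive at

$$u^2({\bf r}_0)\le C_1\big(\bar n_{L_2}+K^{3/4}\epsilon\big), \tag{22}$$

where $C_1$ does not depend on $K$.

The fifth step bounds $\bar n_{L_2}$, and it is the only one that uses $\alpha>\alpha_*$. We show that there is a constant $K_0$, independent of $K$, such that

$$\bar n_{L_2}\le(K_0+1)\epsilon \tag{23}$$

once $\epsilon$ is sufficiently small for the given $K$, uniformly in $N$, $R$ and ${\bf r}_0$.

Take any sequence of $K\epsilon$-dilute condensates with $\epsilon\to0$. Rescale by $L=L_2\ge1/\epsilon$ about the origin. Choose $\lambda=\epsilon$, $P_1=0$, and $P_2$ equal to the mean of $F$ on the rescaled unit cube. Along a subsequence $R/L\to c\in[0,1]$, and Eq. (16) holds on every cube with bounded $\nu\ge0$ and

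$${\cal U}={\cal U}_c=\tfrac12\ln(c^2+r^2)+\frac{\alpha z^2}{c^2+r^2}.$$

Since $r_0\le L$, it suffices to prove $\nu\le K_0$.

Testing Eq. (6) with $\eta^2u$ and using Eq. (9) shows that the unscaled gradient of $u$ has rms $O(\delta)$ on these cubes. Shifts by less than one lattice period therefore change $u^2/\epsilon$ by $o(1)$ in $L^2_{\rm loc}$. By Eq. (18), so do lattice translations whose rescaled length tends to zero. The Kolmogorov–Riesz criterion gives $u^2/\epsilon\to\nu$ strongly in $L^2_{\rm loc}$.

Next we test Eq. (7) with $p_1(z)\zeta({\bf r}/L)$, where $p_1'=p$ and $\zeta$ is smooth with compact support. This shows that $(\phi^2-1)(F-P_2)/\epsilon\rightharpoonup0$. We can thus test Eq. (6) with $\zeta({\bf r}/L)$, divide by $\epsilon^{3/2}L^3$, and take the limit. The kinetic term is $O(K\sqrt\epsilon)$ and disappears. Unless $\nu\equiv0$, the constants $P_2/\epsilon$ must converge, and we obtain the Thomas–Fermi relation

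$$\sqrt\nu\,(G\nu-f-{\rm const})=0 .$$

In all cases, $\nabla f=G\nabla\nu$ almost everywhere on $\{\nu>0\}$.

On this set Eq. (17) involves the operator ${\cal L}=G\nabla^2-B\nabla_\perp^2$, for which we construct a barrier. The operator ${\cal L}$ is the Laplacian in stretched coordinates, whose radius $\tilde r$ is given by

$$\tilde r^2=r^2(1-\kappa t^2)/(G-B),\qquad t=z/r .$$

We have $\nabla^2{\cal U}_0=(1+2\alpha-6\alpha t^2)/r^2=Y/\tilde r^2$, with $Y$ a smooth function on the stretched unit sphere. Integration over $\tilde r<1$ shows that the mean of $Y$ has the sign of

$$\int_0^1\frac{1+2\alpha-6\alpha t^2}{\sqrt{1-\kappa t^2}}\,dt=\frac{\arcsin\sqrt\kappa}{\sqrt\kappa}\Big(1-\frac\alpha{\alpha_*}\Big). \tag{24}$$

Here $\alpha_*>0$ because the weight increases with $t$. For $\alpha>\alpha_*$ the mean of $Y$ is a negative number $-\tau$. Solving Poisson's equation on the sphere with source $Y+\tau$, we get a smooth function $Z_0\ge0$ of the angles alone. It satisfies

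$$-{\cal L}Z_c\ge\nabla^2{\cal U}_c+\frac\tau{c^2+\tilde r^2} \tag{25}$$

for $c=0$. This holds across the origin, as $Z_0$ and ${\cal U}_0$ belong to $H^1_{\rm loc}\cap W^{2,1}_{\rm loc}$.

For $c=1$ we cut $Z_0$ off near the origin, which leaves an error $O((1+r)^{-4})$ in Eq. (25). The error is absorbed by adding a large multiple of $(1+\tilde r^2)^{-1/4}$, since

$$-{\cal L}(1+\tilde r^2)^{-1/4}\ge\tfrac14(1+\tilde r^2)^{-5/4}.$$

This defines $Z_1$. For $0<c<1$ we take $Z_c({\bf r})=Z_1({\bf r}/c)$. All $Z_c$ are bounded by one constant $K_0$.

For $\Lambda\ge1$, the function $Z=Z_c+\frac\tau6\ln(1+\tilde r^2/\Lambda^2)$ obeys $-{\cal L}Z\ge\nabla^2{\cal U}_c$ and tends to infinity. Hence $\zeta=(\nu-Z)_+$ has compact support, and its gradient vanishes outside $\{\nu>0\}$. We test Eq. (17) and the inequality for $Z$ with $\zeta$ and subtract:

$$\int\left(G|\nabla\zeta|^2-B|\nabla_\perp\zeta|^2\right)\le0 .$$

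So $\nu\le Z$. Letting $\Lambda\to\infty$ gives $\nu\le K_0$ and proves Eq. (23).

The last step is a continuation in $N$. Choose $K$ so large that $C_1(K_0+1+K^{3/4})\le K/2$, and then choose $\epsilon_0$ small. Equations (22) and (23) give, for every $N$,

$$\sup u^2\le K\epsilon\quad\Longrightarrow\quad\sup u^2\le K\epsilon/2 . \tag{26}$$

Write $\psi=\sqrt N\varphi$ with $\|\varphi\|=1$, and seek $\varphi$ in the operator domain $X$ of $-\nabla^2+V$. This space embeds in $L^\infty$ and compactly in $L^2$, and the cubic term is a smooth map $X\to L^2$. The linearized operator has compact resolvent. It is positive orthogonally to $\varphi$ at $N=0$ and, by Eq. (13), at every dilute condensate. The implicit function theorem therefore continues $(\varphi,\mu)$ in $N$, starting from the ideal gas. Positivity persists because $\mu$ remains the simple lowest eigenvalue of $H$. By continuity and Eq. (26), the branch remains dilute.

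Suppose that the branch ended at a finite $N$. Near that value $\|Wn\|$ is bounded, so $\mu$ is bounded and $\varphi$ is bounded in $X$. A subsequence converges in $L^2\cap L^6$, and then in $X$ by Eq. (1). The limit is a dilute condensate, from which the branch continues. Hence the branch covers all $N$. Finally, $\mu N\ge\int Vn-C\epsilon N$, and the bounded density forces $N^{-1}\int Vn\to\infty$. This completes the proof of (I).

We turn to (II), where the trap is arbitrary and the condensate is stable but not assumed dilute. The scaling $\psi\to s\psi(s{\bf r})$, $V\to s^2V(s{\bf r})$ preserves the GPE and stability, so we may assume $\nabla^2V\le1$. Constants now depend only on $A$ and $B$. Let $N({\bf r}_0,s)$ be the number of particles within distance $s$ of ${\bf r}_0$, and put

$${\cal M}=\sup_{{\bf r}_0,\;s\le1}N({\bf r}_0,s)/s<\infty .$$

Let $\eta$ be either $1$ or $e^{-\beta r}$, with $\beta$ small. Put $N_\eta=\int\eta^2n$ and $T_\eta=\int\eta^2|\nabla\psi|^2$. We derive three inequalities.

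The first follows from short waves perpendicular to the dipoles. Take a nonzero smooth $\chi$ supported in $(1,2)$. For $t>0$ let

$$P=\eta\psi\,\chi(\psi/t),\qquad I_t=\int_{t<\psi<2t}\eta^2(|\nabla\psi|^2+n).$$

Use $nh=P\cos(kx+\theta)$ in Eq. (3), with $\theta$ chosen so that $\int nh=0$. Then $\|\nabla P\|^2\le CI_t$ and $\int n|\nabla h|^2\le(2k^2\|P\|^2+CI_t)/t^2$. Integration by parts in $x$ gives

$$2\|nh\|^2\ge\|P\|^2-\|P\|\|\nabla P\|/k .$$

The identity $k\,nh=\partial_x[P\sin(kx+\theta)]-\partial_xP\sin(kx+\theta)$ gives

$$\|(1-S)^{1/2}nh\|\le2\|\nabla P\|/k .$$

We write $W=-(B-A)+B(1-S)$ and choose $k^2=(B-A)t^2/4$. Stability then implies $t^2\|P\|^2\le CI_t$. Integrating with the measure $dt/t$, we find

$$\|\eta n\|^2\le C(T_\eta+N_\eta). \tag{27}$$

The second inequality follows from $H\ge\mu$. Take a smooth, radial, normalized trial function $\chi_0$ supported in $r<1/2$, and put $w=\chi_0^2*\chi_0^2$, so that $0\le\hat w\le1$. The bound on $\nabla^2V$ gives $w*V\le V+C$. Averaging $H\ge\mu$ over translates of $\chi_0$ with weight $\chi_0^2$, we obtain at every point

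$$\mu\le V+w*Wn+C . \tag{28}$$

Let $W_1=W(1-\hat w)$. Testing Eq. (1) with $\eta^2\psi$ and using Eq. (28) gives $\frac12T_\eta+\langle\eta^2n,W_1n\rangle\le CN_\eta$.

The dipolar kernel is harmonic away from the origin. The kernel of $W_1$ therefore vanishes for $r>1$, and it is $O(r^{-3})$ for $0<r\le1$. Moving one factor $\eta$ across $W_1$ costs

$$\tfrac12\iint W_1({\bf r}-{\bf r}')[\eta({\bf r})-\eta({\bf r}')]^2n({\bf r})n({\bf r}')=O(\beta^2\|\eta n\|^2).$$

Thus

$$\tfrac12T_\eta+\langle\eta n,W_1\eta n\rangle\le CN_\eta+C\beta\|\eta n\|^2 . \tag{29}$$

The third inequality holds provided that $\int\eta n\ge{\cal M}/6$. We apply stability to the real and imaginary parts of

$$h=\eta(e^{i{\bf k}\cdot{\bf r}}-h_{\bf k}),\qquad h_{\bf k}=\frac{\int\eta n\,e^{i{\bf k}\cdot{\bf r}}}{\int\eta n},$$

and average over ${\bf k}=\Lambda e^{t}{\bf k}_0$, where $\Lambda\ge1$. Here $t$ is uniform in $[0,\beta^{-2}]$. The vector ${\bf k}_0$ has a smooth probability density supported in $1<k_0<2$, $|k_{0z}|<\beta k_0$.

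For fixed ${\bf q}$, one of two cases occurs, except with probability at most $2\beta$. If $q\le\beta k$, then $W({\bf q}+{\bf k})\le A-B+C\beta$, while $W_1\ge A-B$ everywhere. If $k\le\beta q$, then $W({\bf q}+{\bf k})\le W({\bf q})+C\beta$ and $\hat w({\bf q})\le C\beta$. The average of $W({\bf q}+{\bf k})$ is therefore at most $W_1({\bf q})+C\beta$.

The term $h_{\bf k}$ changes $\langle nh,Wnh\rangle$ by at most $C|h_{\bf k}|\|\eta n\|^2$. The characteristic function of ${\bf k}$ decays rapidly on the length $1/\Lambda$, and a cube of that side contains at most ${\cal M}/\Lambda$ particles. So the average of $|h_{\bf k}|^2$ is at most $C_\beta{\cal M}/(\Lambda\int\eta n)\le6C_\beta/\Lambda$. We choose $\Lambda$ to make this less than $\beta^2$. Since $\int n|\nabla h|^2\le C_\beta N_\eta$, stability gives

$$\langle\eta n,W_1\eta n\rangle\ge-C_\beta N_\eta-C\beta\|\eta n\|^2 . \tag{30}$$

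For a fixed small $\beta$, Eqs. (27), (29) and (30) combine to

$$T_\eta+\|\eta n\|^2\le CN_\eta . \tag{31}$$

We use this bound twice. First choose a ball with $N({\bf r}_0,s)/s\ge{\cal M}/2$, and translate and rescale it to the unit ball. This preserves $\nabla^2V\le1$ and does not increase ${\cal M}$. The weight $\eta=e^{-\beta r}$ then satisfies the proviso. Equation (31) and $N_\eta^2\le\|\eta\|^2\|\eta n\|^2$ give $N_\eta\le C$, and hence ${\cal M}\le C$. Every unit ball thus holds a bounded number of particles, whatever the shape of the trap.

For $N\ge C$ we may next take $\eta=1$, which gives $\|\nabla\psi\|^2+\|n\|^2\le CN$. By Eq. (1), $\int Vn\le(\mu+C)N$. At least half of the particles lie outside the radius $N^{1/3}/C$. Using Eq. (28) at the origin and $|Ww|\le C(1+r)^{-3}$, we find

$$\min_{r\ge N^{1/3}/C}V\le2V(0)+C+C\int\frac{n\,d{\bf r}}{(1+r)^3}. \tag{32}$$

The last integral is at most $C\ln N$. This bounds $N$ when $V/\ln r\to\infty$.

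If $A\le0$, the integral is bounded independently of $N$. To see this, let $\chi$ be a cutoff equal to 1 on the unit ball. For large $s$ put

$$\zeta=\chi({\bf r}/s)\,(c_1x+c_2x^2/2s),\qquad h=\partial_x\zeta,$$

with $c_1^2+c_2^2=1$ chosen so that $\int nh=0$. Since $W\le-BS$, stability gives $\|S^{1/2}nh\|^2\le Cs$. Hence

$$\int nh^2\le\|S^{1/2}nh\|\,\|\nabla\zeta\|\le Cs^2 .$$

For $r<s$ we have $h=c_1+c_2x/s$, so $|h|\ge s^{-1/3}$ outside a slab of thickness $Cs^{2/3}$. The slab and the rest of the ball each contain at most $Cs^{8/3}$ particles. The integral in Eq. (32) is therefore bounded. As $V\to\infty$, so is $N$, which completes the proof of (II).

For harmonic traps the same estimates give the dependence of the bound on the aspect ratio. The virial identity $\int Vn=\|\nabla\psi\|^2+\frac34\langle n,Wn\rangle$ places half of the particles in the ellipsoid $V\le C$. We cover this ellipsoid with unit balls and restore units. For $a=0$ and $l\le1$, the result is

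$$N_c\le C\,l^{-4}a_z/r_* ,$$

where $a_z$ is the axial oscillator length, $r_*=Md^2/\hbar^2$, and $C$ is a numerical constant. This agrees with Ref. [4] that no harmonic trap is stable at all $N$. The stability at all $N$ anticipated in Ref. [2] does occur in the trap (4).

These statements concern mean-field theory, and (II) concerns nodeless condensates, so it does not cover vortex states. The constant $\epsilon_0$ comes from a compactness argument and has not been evaluated. The value $\alpha_*$ is exactly where the averaged source (24) changes sign, but we have proved only that $\alpha>\alpha_*$ is sufficient. The behaviour of the branch at smaller anisotropy remains open.

---

[1] W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. **229**, 7874 (2010); see also R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).

[2] L. Santos, G. V. Shlyapnikov, P. Zoller, and M. Lewenstein, Phys. Rev. Lett. **85**, 1791 (2000).

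[3] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[4] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007).

[5] T. Koch *et al.*, Nature Phys. **4**, 218 (2008).

[6] S. Müller *et al.*, Phys. Rev. A **84**, 053601 (2011).

[7] D.-W. Wang and E. Demler, arXiv:0812.1838; R. M. Wilson and J. L. Bohn, arXiv:1012.6029.

[8] F. Ancilotto and F. Toigo, arXiv:1401.2261; P. Juhász *et al.*, arXiv:2112.12737.

[9] J. Bellazzini and L. Jeanjean, SIAM J. Math. Anal. **48**, 2028 (2016).

[10] M. Krämer, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **88**, 180404 (2002).

[11] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. IV.

[12] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed. (AMS, 2011), Chap. 4.

[13] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[14] M. Avellaneda and F.-H. Lin, Comm. Pure Appl. Math. **40**, 803 (1987).
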